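# The ergodic dichotomy for transverse and relatively Anosov groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambarino proved that the directional conical limit set of a Zariski dense θ-Anosov group has full Patterson–Sullivan measure if |θ| ≤ 2, and measure zero if |θ| ≥ 4. Kim, Oh and Wang completed this to a codimension dichotomy and expected it to hold for relatively Anosov groups. We prove the dichotomy for all relatively Anosov groups, without Zariski density, and its measure-zero half for all transverse groups. In the measure-zero regime for relatively Anosov groups, an integral test gives the exact rate of escape.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected semisimple real algebraic group and $\theta$ a nonempty set of simple roots. Put $V=\mathfrak a_\theta$, so that $\dim V=|\theta|$. Let $\kappa:G\to V$ be the $\theta$-Cartan projection and $\sigma:G\times\mathcal F_\theta\to V$ the Busemann–Iwasawa cocycle. These are $a_\theta$ and $\beta_\theta$ in [Sam].

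A discrete subgroup $\Gamma<G$ is *$\theta$-transverse* if every root in $\theta$ tends to infinity on the Cartan projections of $\Gamma$, and distinct points of its limit set in $\mathcal F_{\theta\cup\mathrm i\theta}$ are in general position. This limit set projects homeomorphically to the limit set in $\mathcal F_\theta$. We denote both by $\Lambda$ and always assume that $\Lambda$ is infinite.

The group is *relatively $\theta$-Anosov* if, in addition, it is finitely generated and hyperbolic relative to finitely many finitely generated subgroups, with Bowditch boundary equivariantly homeomorphic to $\Lambda$. The empty family gives the $\theta$-Anosov groups.

Let $\mathcal L$ be the asymptotic cone of $\kappa(\Gamma)$ and $V_\Gamma$ its span. For a subspace $W\subset V$ put
$$d(W)=\dim V_\Gamma-\dim(V_\Gamma\cap W).$$
If $\Gamma$ is Zariski dense, then $V_\Gamma=V$ by a theorem of Benoist, so $d(W)=\operatorname{codim}W$.

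For $\varphi\in V^*$ and $E\subset\Gamma$, let $\delta^\varphi(E)$ be the abscissa of convergence of $\sum_{\gamma\in E}e^{-t\varphi(\kappa(\gamma))}$. A *$\varphi$-Patterson–Sullivan measure* is a probability measure $\mu$ on $\Lambda$ such that
$$\mu(\gamma Y)=\int_Y e^{-\varphi(\sigma(\gamma,x))}\,d\mu(x)$$
for all $\gamma\in\Gamma$ and Borel sets $Y$. One exists whenever $\delta^\varphi(\Gamma)=1$ [CZZ1, Proposition 3.2].

A sequence $\gamma_n\to\xi\in\Lambda$ is *conical* if, for every $x\in\Lambda\smallsetminus\{\xi\}$, the pairs $\gamma_n^{-1}(x,\xi)$ stay in a compact subset of the space $\Lambda^{(2)}$ of distinct pairs. Write $\|v-W\|$ for the distance from $v$ to $W$. The *$W$-conical set* $\Lambda_W$ consists of the limits of conical sequences with $\sup_n\|\kappa(\gamma_n)-W\|<\infty$.

### 1.2 Previous results

For a Zariski dense $\theta$-Anosov group and $\delta^\varphi(\Gamma)=1$, let $u_\varphi$ be the direction dual to the tangent space of $\{\psi:\delta^\psi(\Gamma)=1\}$ at $\varphi$.

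- Burger, Landesberg, Lee and Oh [BLLO] treated Borel Anosov groups. There $\mu(\Lambda_{\mathbb Ru_\varphi})$ equals $1$ in rank at most $3$, and $0$ otherwise.
- Sambarino [Sam, Theorem B] treated all $\theta$ with $|\theta|\ne3$.
- Kim, Oh and Wang [KOW] settled $|\theta|=3$. For Zariski dense $\theta$-Anosov groups and $W\ni u_\varphi$, they proved that $\mu(\Lambda_W)$ is $1$ if $\operatorname{codim}W\le2$, and $0$ otherwise. In their introduction they state the expectation that this extends to relatively Anosov groups. For Zariski dense transverse groups they proved a Poincaré series criterion, assuming that the Bowen–Margulis–Sullivan (BMS) measure is "$W$-balanced".
- Kim, Oh and Pan [KOP] recently proved local mixing, and deduced the rank dichotomy, for a class of groups with cusps. The class consists of the Zariski dense relatively Borel Anosov representations of Fuchsian groups that satisfy a peripheral root-balance condition.
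- For general relatively Anosov groups, the hypersurface $\{\delta^\psi(\Gamma)=1\}$ is known to be $C^1$, by Kim–Oh–Zimmer [KOZ] and Reyes–Wang [RW].

### 1.3 New results

**Theorem A.** *Let $\Gamma$ be any $\theta$-transverse group, $\mu$ a $\varphi$-Patterson–Sullivan measure, and $W\subset V$ a subspace.*

1. *If the tube series*
$$\sum_{\gamma\in\Gamma,\ \|\kappa(\gamma)-W\|\le R}e^{-\varphi(\kappa(\gamma))}$$
*diverges for some $R$, then $\mu(\Lambda_W)=1$. Otherwise $\mu(\Lambda_W)=0$.*
2. *If $d(W)\ge3$, the tube series converges for every $R$, so $\mu(\Lambda_W)=0$.*

No Zariski density, finite generation, balance condition or finiteness of a BMS measure is assumed.

When $d(W)\le 2$, full measure requires a hypothesis, since the whole Poincaré series may converge. Ours is modelled on the critical gap at infinity (compare [Yang], [Wen]). Put
$$\Delta(\gamma,\eta)=\|\kappa(\gamma\eta)-\kappa(\gamma)-\kappa(\eta)\|.$$
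An *$R$-straight $E$-path* is a sequence $\gamma_0,\dots,\gamma_n$ in $\Gamma$ whose steps $\gamma_{i-1}^{-1}\gamma_i$ lie in $E$, and which satisfies $\Delta(\gamma_i^{-1}\gamma_j,\gamma_j^{-1}\gamma_k)\le R$ for $i\le j\le k$.

**Definition.** The pair $(\Gamma,\varphi)$ *has a gap* if:

- $\delta^\varphi(\Gamma)=1$ and $\varphi>0$ on $\mathcal L\smallsetminus\{0\}$;
- there are $R$ and $E\subset\Gamma$ with $\delta^\varphi(E)<1$ such that every element of $\Gamma$ is the endpoint of an $R$-straight $E$-path starting at $e$.

For a function $r:[1,\infty)\to(0,\infty)$, let $\Lambda_{W,r}$ be the set of limits of conical sequences with
$$\|\kappa(\gamma_n)-W\|=O\big(r(1+\|\kappa(\gamma_n)\|)\big).$$

**Theorem B.** *Let $\Gamma$ be relatively $\theta$-Anosov and $\delta^\varphi(\Gamma)=1$. More generally, let $\Gamma$ be $\theta$-transverse and suppose that $(\Gamma,\varphi)$ has a gap. Let $\mu$ be a $\varphi$-Patterson–Sullivan measure.*

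1. *The function $\psi\mapsto\delta^\psi(\Gamma)$ is real-analytic near $\varphi$. Its differential at $\varphi$ is $\psi\mapsto-\psi(u_\varphi)$, where $u_\varphi\in\mathcal L$ and $\varphi(u_\varphi)=1$. Its Hessian at $\varphi$ is positive on every $\psi$ with $\psi(u_\varphi)=0$ and $\psi|_{V_\Gamma}\neq0$.*
2. *If $u_\varphi\in W$ and $d(W)\le2$, then $\mu(\Lambda_W)=1$. In all other cases $\mu(\Lambda_W)=0$.*
3. *Suppose that $u_\varphi\in W$ and $d=d(W)\ge3$. Let $r$ be nondecreasing, with $r(t)/\sqrt t$ nonincreasing. Then $\mu(\Lambda_{W,r})$ is $1$ or $0$ according as*
$$\int_1^\infty\Big(\frac{r(t)}{\sqrt t}\Big)^{d-2}\frac{dt}t$$
*diverges or converges.*

Thus, for every relatively Anosov group, the $u_\varphi$-conical set has full measure if $\dim V_\Gamma\le3$, and measure zero otherwise. Part 1 upgrades the $C^1$ regularity in [KOZ, RW] to analyticity for these groups. Part 3 is an analogue of the Dvoretzky–Erdős test [DE], and to my knowledge it is new even for Anosov groups. For example, $r(t)=\sqrt t/(\log t)^\beta$ (for large $t$, with $\beta>0$) gives full measure exactly when $\beta\le1/(d-2)$.

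**Corollary C.** *Let $\Gamma$ be Zariski dense and $\theta$-transverse, and let $W\ne0$. Let $\mathsf m$ be a BMS measure associated with $\varphi$ on $\Gamma\backslash(\Lambda^{(2)}\times V)$, as in [KOW].*

*If the tube series diverges for some $R$, the translation action of $W$ is conservative and ergodic. Otherwise it is completely dissipative and non-ergodic. The second case always holds when $\operatorname{codim}W\ge3$.*

*If $\Gamma$ is relatively $\theta$-Anosov and $\delta^\varphi(\Gamma)=1$, the first case holds exactly when $u_\varphi\in W$ and $\operatorname{codim}W\le2$.*

### 1.4 Method

We neither use nor prove local mixing. We show that every transverse group contains a free subsemigroup $S$ with $\Gamma=FSF$ for a finite set $F$ (§3). When the Poincaré series diverges, $S$ carries a random walk with independent steps whose Green function is comparable to $e^{-\varphi\circ\kappa}$ (§4). Both theorems then become statements about this walk.

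Several ideas are adapted from other settings. Section 3 uses a two-sided form of Rivera-Letelier's nice sets [RL]; finitely generated free subsemigroups of nearly full growth were constructed by Skenderi [Sk]. Section 4 uses regeneration in the manner of Lalley [Lal] and Korepanov [Kor]. Realizing conformal measures as hitting measures goes back to Connell–Muchnik [CM]. Section 5 adapts the chain-decomposition proof of the Littlewood–Offord inequality. Section 6 follows the idea of Yang's growth gap [Yang], and §7 uses the Nagaev–Guivarc'h–Le Page spectral method.

Throughout, $|\gamma|=\varphi(\kappa(\gamma))$, and $c,C$ denote positive constants that may change from line to line.

## 2. Preliminaries

We recall some standard facts (see [Sam, §4]). For $\alpha\in\theta$, let $\rho_\alpha$ be the Tits representation, with its adapted Euclidean norm. The highest weights $\chi_\alpha$ form a basis of $V^*$. A point $x\in\Lambda$ determines a line $x_\alpha$ and a hyperplane $x^\alpha$, and
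$$\chi_\alpha(\kappa(g))=\log\|\rho_\alpha(g)\|,\qquad \chi_\alpha(\sigma(g,x))=\log\|\rho_\alpha(g)v\|\quad(v\in x_\alpha,\ \|v\|=1).$$
Since $\Gamma$ is transverse, $x_\alpha\subset y^\alpha$ if and only if $x=y$. Also, the ratio of the second to the first singular value of $\rho_\alpha(\gamma)$ tends to $0$ as $\gamma\to\infty$. In particular $\kappa$ is proper on $\Gamma$.

The set $\overline\Gamma=\Gamma\sqcup\Lambda$ is a compact metrizable $\Gamma$-space. In it, $\gamma_n\to x\in\Lambda$ if and only if, for each $\alpha\in\theta$, every limit of $\rho_\alpha(\gamma_n)/\|\rho_\alpha(\gamma_n)\|$ has image $x_\alpha$. If $\gamma_n^{-1}\to y\in\Lambda$, every such limit has kernel $y^\alpha$.

On $\Lambda$ put $\operatorname{dist}(x,y)=\max_\alpha\sin\angle(x_\alpha,y_\alpha)$, and extend this to a compatible metric on $\overline\Gamma$.

**Lemma 2.1.**

(a) *If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ with $x,y\in\Lambda$, then $\gamma_nz\to x$ uniformly for $z$ in compact subsets of $\overline\Gamma\smallsetminus\{y\}$.*

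(b) *Let $\varepsilon>0$. If $x,y\in\Lambda$ are at distance at least $\varepsilon$ from $\gamma^{-1}$, then*
$$\|\sigma(\gamma,x)-\kappa(\gamma)\|\le C_\varepsilon,\qquad \|\sigma(\gamma,x)-\sigma(\gamma,y)\|\le C_\varepsilon\operatorname{dist}(x,y),$$
*and $\operatorname{dist}(\gamma x,\gamma y)\le c_\varepsilon(\gamma)\operatorname{dist}(x,y)$, where $c_\varepsilon(\gamma)\to0$ as $\gamma\to\infty$.*

(c) *$\Delta$ is bounded when one argument stays in a finite set. If $\gamma_n^{-1}\to y$ and $\eta_n\to z$ with $y,z\in\Lambda$, then $\Delta(\gamma_n,\eta_n)$ is bounded if $y\ne z$, and tends to infinity if $y=z$. Consequently $\Delta(\gamma,\eta)\le C_\varepsilon$ whenever $\operatorname{dist}(\gamma^{-1},\eta)\ge\varepsilon$.*

*Proof.* Fix $\alpha$, and pass to subsequences along which the normalized matrices converge. Suppose $\gamma_n^{-1}\to y$ and $\eta_n\to z$ in $\Lambda$. Let $T,T'$ be the normalized limits of $\rho_\alpha(\gamma_n),\rho_\alpha(\eta_n)$. Each of the conditions $Tz_\alpha\ne0$ and $TT'\ne0$ is equivalent to $y\ne z$. When they hold, both images equal the image of $T$. Together with submultiplicativity of norms and compactness, this gives (a) and (c).

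The same observation shows that, under the hypothesis of (b), $\|\rho_\alpha(\gamma)v\|\ge c\|\rho_\alpha(\gamma)\|$ for unit $v\in x_\alpha$, with $c=c(\varepsilon)$. This is the first estimate. For unit $w\in y_\alpha$ we obtain
$$\big|\log\|\rho_\alpha(\gamma)v\|-\log\|\rho_\alpha(\gamma)w\|\big|\le c^{-1}\|v-w\|,$$
which gives the second after a choice of the sign of $w$. The third follows by applying $\wedge^2\rho_\alpha(\gamma)$ to $v\wedge w$. ∎

By (a), $\Gamma$ acts on $\Lambda$ as a non-elementary convergence group. Hence $\Lambda$ is perfect, the action is minimal, and $\mu$ has full support.

**Lemma 2.2.** *Suppose that $(x_n,y_n)\to(x,y)$ and $\gamma_n^{-1}(x_n,y_n)\to(x',y')$ in $\overline\Gamma^2$, with $x\ne y$ and $x'\ne y'$. If $(\gamma_n,\gamma_n^{-1})\to(z^+,z^-)\in\Lambda^2$, then $(z^+,z^-)$ equals $(y,x')$ or $(x,y')$.*

*Proof.* By Lemma 2.1(a), $z^-\ne x'$ implies $z^+=x$, and $z^-\ne y'$ implies $z^+=y$. Since $x\neq y$, the point $z^-$ is one of $x',y'$, and the claim follows. ∎

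Define the shadows
$$O_\varepsilon(\gamma)=\{\xi\in\Lambda:\operatorname{dist}(\gamma^{-1}\xi,\gamma^{-1})\ge\varepsilon\}.$$
A sequence $\gamma_n\to\infty$ converges conically to $\xi$ if and only if $\xi\in\bigcap_nO_\varepsilon(\gamma_n)$ for some $\varepsilon>0$. Indeed, by Lemma 2.1(a), the shadow condition forces $\gamma_n\to\xi$, and $\gamma_n\to\xi$ forces $\operatorname{dist}(\gamma_n^{-1}x,\gamma_n^{-1})\to0$ for $x\ne\xi$.

The sets $\Lambda_W$ and $\Lambda_{W,r}$ in the theorems are therefore Borel. They are $\Gamma$-invariant by Lemma 2.1(c). By Lemma 2.1(b), $\mu(O_\varepsilon(\gamma))\le C_\varepsilon e^{-|\gamma|}$. The Borel–Cantelli lemma now gives:
$$\text{if the tube series converges for every }R,\text{ then }\mu(\Lambda_W)=0.\tag{2.1}$$

**Reduction to a faithful action.** The kernel $\Gamma_0$ of the action on $\Lambda$ is finite. Each $\sigma(\cdot,x)$ is a homomorphism on $\Gamma_0$ and so vanishes there. Thus $\sigma$ descends to $\Gamma/\Gamma_0$. Define $\kappa$ and the metric on $\Gamma/\Gamma_0$ using a set of lifts containing $e$. Two lifts of one element have boundedly different $\kappa$, and their distance tends to zero at infinity. So Lemma 2.1, the gap condition and the conclusions of both theorems are unaffected. Sections 3–7 use no further Lie theory, and there we assume $\Gamma_0=\{e\}$.

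Then *some point of $\Lambda$ has trivial stabilizer*. To see this, suppose that $g$ fixes a nonempty open set $U$ pointwise. Choose $\gamma_n\to x$ with $\gamma_n^{-1}$ converging to a point of $U$. Each point of $\Lambda\smallsetminus\{x\}$ is fixed by $\gamma_ng\gamma_n^{-1}$ for large $n$. Only finitely many elements fix three given points, so some conjugate of $g$ occurs infinitely often and fixes all of $\Lambda$. Hence $g=e$. The fixed sets of nontrivial elements are thus nowhere dense, and Baire's theorem applies.

## 3. A free subsemigroup

Fix $b\in\Lambda$ with trivial stabilizer and $a\in\Lambda\smallsetminus\{b\}$. Put $\varepsilon_0=\operatorname{dist}(a,b)/3$. Let $A_t,B_t$ be the open balls in $\Lambda$ of radius $t$ about $a,b$. For $0<\varrho<\varepsilon_0/4$, let $A',B'$ be the closed balls of radius $4\varrho$.

Let $\Sigma$ be the set of $\gamma$ such that $\gamma$ maps $B'$ into itself, $\gamma^{-1}$ maps $A'$ into itself, and both restrictions are $\frac1{10}$-Lipschitz. It is a semigroup not containing $e$.

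**Lemma 3.1.** *For sufficiently small $\varrho$:*

(i) *every $\gamma\in\Sigma$ satisfies $\operatorname{dist}(\gamma,b)<\varepsilon_0$ and $\operatorname{dist}(\gamma^{-1},a)<\varepsilon_0$;*

(ii) *if $\gamma\neq e$, $\gamma A_{3\varrho}\cap A_{3\varrho}\ne\emptyset$ and $\gamma B_{3\varrho}\cap B_{3\varrho}\ne\emptyset$, then $\gamma\in\Sigma\cup\Sigma^{-1}$.*

*Proof.* We claim the following for small $\varrho$. If $\gamma\ne e$, $\gamma A'\cap A'\ne\emptyset$ and $\gamma B'\cap B'\ne\emptyset$, then some $g\in\{\gamma,\gamma^{-1}\}$ satisfies the inequalities in (i), and $g|_{B'}$ and $g^{-1}|_{A'}$ are $\frac1{10}$-Lipschitz.

Otherwise take counterexamples $\gamma_n$ with $\varrho_n\to0$. A constant subsequence would fix $b$, so $\gamma_n\to\infty$. By Lemma 2.2, after passing to a subsequence and possibly inverting, $\gamma_n\to b$ and $\gamma_n^{-1}\to a$. Lemma 2.1(b) then gives a contradiction.

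If $\gamma\in\Sigma$, then $g=\gamma$, since otherwise $\gamma^{-1}\gamma$ would contract $B'$. This proves (i). In (ii), $gB'$ has diameter at most $0.8\varrho$ and meets $B_{3\varrho}$, so $gB'\subset B'$. Likewise $g^{-1}A'\subset A'$. ∎

Fix such a $\varrho$. There are open sets $A,B$ satisfying
$$\begin{aligned}
B&=B_\varrho\cup\bigcup\{\gamma B:\ \gamma\in\Sigma,\ \gamma B'\cap B_\varrho\ne\emptyset,\ \gamma^{-1}A\cap A\ne\emptyset\},\\
A&=A_\varrho\cup\bigcup\{\gamma^{-1}A:\ \gamma\in\Sigma,\ \gamma^{-1}A'\cap A_\varrho\ne\emptyset,\ \gamma B\cap B\ne\emptyset\}.
\end{aligned}\tag{3.1}$$
To construct them, start from $(A_\varrho,B_\varrho)$, iterate the right-hand sides, and take the increasing unions. By the diameter bound $0.8\varrho$, we have $A\subset A_{2\varrho}$ and $B\subset B_{2\varrho}$ at every stage. Define
$$S=\{\gamma\in\Sigma:\ \gamma B\cap B\ne\emptyset,\ \gamma^{-1}A\cap A\ne\emptyset\},\qquad S^1=S\cup\{e\},\qquad \mathcal A=S\smallsetminus SS.$$

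**Proposition 3.2.**

1. *Every $\gamma\in S$ satisfies $\gamma B\subset B$ and $\gamma^{-1}A\subset A$. In particular $S$ is a semigroup.*
2. *The sets $sB$, $s\in\mathcal A$, are pairwise disjoint, and $\mathcal A$ generates $S$ freely.*
3. *$S$ contains a sequence $\omega_n\to b$ with $\omega_n^{-1}\to a$, and $\Gamma=FSF$ for a finite set $F$.*

*Proof.* First note that
$$\gamma,\eta\in S,\quad \gamma B\cap\eta B\ne\emptyset\quad\Longrightarrow\quad \eta^{-1}\gamma\in\{e\}\cup\Sigma\cup\Sigma^{-1}.\tag{3.2}$$
Indeed, $\eta^{-1}\gamma B$ meets $B$, and $\eta^{-1}\gamma$ sends $\gamma^{-1}a\in A_{3\varrho}$ to $\eta^{-1}a\in A_{3\varrho}$. So Lemma 3.1(ii) applies.

(1) For $\gamma\in\Sigma$, let $N(\gamma)$ be the largest number of factors in an expression of $\gamma$ as a product of elements of $\Sigma$. It is finite, because $\gamma$ is injective on $B'$ and each factor contracts by $\frac1{10}$. We prove both inclusions by induction on $N(\gamma)$. The construction is symmetric under $(\gamma,A,B)\leftrightarrow(\gamma^{-1},B,A)$, so in the induction step it suffices to show $\gamma B\subset B$.

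If $\gamma B'$ meets $B_\varrho$, this follows from (3.1). Otherwise, by (3.1), $\gamma B$ meets $\eta B$ for some $\eta\in S$ with $\eta B'\cap B_\varrho\ne\emptyset$. Put $\zeta=\eta^{-1}\gamma$. If $\zeta\in\{e\}\cup\Sigma^{-1}$, then $\gamma B'\supset\eta B'$ meets $B_\varrho$, which we excluded. So $\zeta\in\Sigma$ by (3.2), and $N(\eta),N(\zeta)<N(\gamma)$.

By induction $\eta^{-1}A\subset A$. Hence $\zeta^{-1}A\supset\gamma^{-1}A$ meets $A$. Also $\zeta B$ meets $B$, so $\zeta\in S$. By induction again, $\gamma B=\eta\zeta B\subset\eta B\subset B$.

(2) Since $N$ is finite, $\mathcal A$ generates $S$. Suppose that $sB$ meets $s'B$ for distinct $s,s'\in\mathcal A$. By (3.2), after exchanging them if necessary, $s=s'\zeta$ with $\zeta\in\Sigma$. As above $\zeta\in S$, contradicting $s\in\mathcal A$. By disjointness, an element of $S$ determines its first letter. Cancelling first letters proves freeness.

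(3) By Lemma 2.1(a),(b), there is a neighbourhood $U$ of $(b,a)$ in $\overline\Gamma^2$ such that $(\gamma,\gamma^{-1})\in U$ implies $\gamma\in S$. If $(\gamma_n,\gamma_n^{-1})\to(x,y)\in\Lambda^2$ and $f,f'\in\Gamma$, then
$$\big(f\gamma_nf',(f\gamma_nf')^{-1}\big)\to(fx,f'^{-1}y).$$
By minimality, this limit can be made arbitrarily close to $(b,a)$. This gives the sequence $\omega_n$. It also shows that every sequence in $\Gamma$ has a subsequence contained in a single set $f^{-1}Sf'^{-1}$. If no finite $F$ worked, a sequence $\gamma_n\notin F_nSF_n$, with $F_n$ an exhaustion of $\Gamma$ by finite sets, would contradict this. ∎

For $\gamma\in S$, the set $B'$ is at distance at least $\varepsilon_0$ from $\gamma^{-1}$. By Lemma 2.1(b) and the cocycle identity, there is $C_0$ such that, for $\gamma,\eta\in S^1$ and $x\in B'$,
$$\|\sigma(\gamma,x)-\kappa(\gamma)\|\le C_0,\qquad \operatorname{Lip}\big(\sigma(\gamma,\cdot)|_{B'}\big)\le C_0,\qquad \Delta(\gamma,\eta)\le C_0.\tag{3.3}$$

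Let $\gamma^+\in B'$ be the fixed point of $\gamma\in S$, and put $\lambda(\gamma)=\sigma(\gamma,\gamma^+)$. Then
$$\|\kappa(\gamma^m)-m\lambda(\gamma)\|\le C_0\qquad(m\ge1).\tag{3.4}$$
So $\lambda(S)\subset\mathcal L$. Since $\Gamma=FSF$, the set $\kappa(\Gamma)$ lies within bounded distance of $\lambda(S)$. Therefore *$\lambda(S)$ spans $V_\Gamma$, and $\kappa(\Gamma)$ lies within bounded distance of $V_\Gamma$.*

Put $\nu=\mu|_B/\mu(B)$ and $j_w(x)=e^{-\varphi(\sigma(w,x))}$. By (3.3), uniformly in $w\in S^1$ and Borel sets $Y\subset B$,
$$\nu(wY)=\int_Yj_w\,d\nu\asymp e^{-|w|}\nu(Y).\tag{3.5}$$

## 4. A random walk

In this section assume that $\sum_{\gamma\in\Gamma}e^{-|\gamma|}=\infty$. Since $\Gamma=FSF$, the sum over $S$ also diverges.

Let $D=B\smallsetminus\bigcup_{s\in\mathcal A}sB$. The sets $wD$, $w\in S$, are pairwise disjoint, so (3.5) forces $\nu(D)=0$. Thus the sets $sB$ partition $B$ up to a null set.

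The alphabet $\mathcal A$ has at least two letters, since otherwise $\nu$ would be a point mass. Applying (3.5) to two fixed letters gives $\nu(wsB)\le(1-c)\nu(wB)$ for all $w\in S^1$ and $s\in\mathcal A$. Hence
$$|w|\ge cn-C\qquad(w\in\mathcal A^n).\tag{4.1}$$

**Proposition 4.1.** *There are $\tau\in(0,1)$ and a probability measure $p$ on $S$, positive at every element, such that*
$$p(\mathcal A^n)=\tau(1-\tau)^{n-1},\qquad \nu=\sum_{w\in S}p(w)\,w_*\nu,\qquad \sum_{n\ge1}p^{*n}(w)=\tau\,\nu(wB)\quad(w\in S).$$

*Proof.* Let $L>0$ be a common Lipschitz constant for the functions $\log j_s$ on $B$, and put $\tau=e^{-2L}/4$. Start with $q_e=1$ on $B$. For $w\in S^1$ and $s\in\mathcal A$, define recursively
$$\tilde q_{ws}(x)=q_w(sx)j_s(x),\qquad p(ws)=\tau\int\tilde q_{ws}\,d\nu,\qquad q_{ws}=\tilde q_{ws}-p(ws).$$

We check by induction that $q_w>0$ and $\operatorname{Lip}(\log q_w)\le2L$. If this holds for $w$, then $\operatorname{Lip}(\log\tilde q_{ws})\le1.2L$. Since $\operatorname{diam}B\le1$, it follows that $\tilde q_{ws}\ge4p(ws)>0$. The function $t\mapsto\log(e^t-p(ws))$ has derivative at most $4/3$ where $e^t\ge4p(ws)$. So $q_{ws}>0$ and $\operatorname{Lip}(\log q_{ws})\le1.6L$.

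Since the sets $sB$ partition $B$,
$$q_w\nu=\sum_{s\in\mathcal A}s_*(\tilde q_{ws}\nu)=\sum_{s\in\mathcal A}\big(p(ws)\,s_*\nu+s_*(q_{ws}\nu)\big).$$
Comparing masses gives $\sum_{w\in\mathcal A^n}\int q_w\,d\nu=(1-\tau)^n$, and hence the first formula. Iterating the displayed identity $n$ times gives the second formula, up to a remainder of mass $(1-\tau)^n$. Let $n\to\infty$.

For the third formula, induction on the length of $w$ gives
$$j_w=\tilde q_w+\sum_{\substack{w=w'w''\\ w',w''\in S}}p(w')\,j_{w''}.$$
For the induction step, substitute $\tilde q_w=q_w+p(w)$, evaluate at $sx$, and multiply by $j_s(x)$. Integrating shows that $m(w)=\tau\nu(wB)$ satisfies $m=p+p*m$ on $S$. This equation determines $m$ by induction on length, and $\sum_{n\ge1}p^{*n}$ also solves it. ∎

Let $g_1,g_2,\dots$ be independent with law $p$. Put $X_0=e$ and $X_n=g_1\cdots g_n$. By Proposition 4.1 and (3.5),
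$$\sum_{n\ge1}\mathbb P(X_n=w)\asymp e^{-|w|}\qquad(w\in S).\tag{4.2}$$

The compact sets $X_nB'$ decrease to a point $X_\infty$. It has law $\nu$, because $\nu=\mathbb E\,(X_n)_*\nu$. Since $X_\infty\in O_{\varepsilon_0}(X_n)$ for $n\geq1$, the sequence $X_n$ converges conically to $X_\infty$.

If $Y\subset\Lambda$ is Borel and $\Gamma$-invariant, then $\{X_\infty\in Y\}$ is a tail event. Also $\Gamma B=\Lambda$, by minimality. Kolmogorov's zero–one law therefore gives
$$\mu(Y)=\mathbb P(X_\infty\in Y)\in\{0,1\}.\tag{4.3}$$

## 5. Proof of Theorem A

If $\sum_\Gamma e^{-|\gamma|}<\infty$, Theorem A follows from (2.1). So assume divergence, and use the walk of §4.

Let $d=d(W)$. Choose a linear map $\pi:V\to\mathbb R^d$ whose restriction to $V_\Gamma$ is onto and has kernel $V_\Gamma\cap W$. Put $Z=\pi\circ\kappa$ and $Z_n=Z(X_n)$. Since $\kappa(\Gamma)$ is within bounded distance of $V_\Gamma$,
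$$1+\|Z(\gamma)\|\asymp1+\|\kappa(\gamma)-W\|.$$
By $\Gamma=FSF$ and (4.2), the tube series diverges for some radius if and only if
$$\sum_n\mathbb P(\|Z_n\|\le R)=\infty\quad\text{for some }R.\tag{5.1}$$
By (3.3), $Z$ is additive on $S^1$ up to an error of norm at most some $C_1$.

**Part 1.** By (2.1), it remains to show that (5.1) implies $\mu(\Lambda_W)=1$. Fix $k\ge1$, and consider the events
$$J_n=\big\{\|Z_n\|\le R,\ \text{ and }\ \|Z(X_n^{-1}X_{n+j})\|>2R+C_1\text{ for all }j\ge k\big\}.$$
On $J_n$ we have $\|Z_{n+j}\|>R$ for all $j\ge k$. So at most $k$ of these events occur. By independence,
$$k\ge\mathbb P\big(\|Z_j\|>2R+C_1\text{ for all }j\ge k\big)\sum_n\mathbb P(\|Z_n\|\le R).$$
The first factor therefore vanishes for every $k$. Almost surely $\|Z_j\|\le 2R+C_1$ infinitely often, so $X_\infty\in\Lambda_W$. Now apply (4.3).

**Part 2.** This follows from the criterion (5.1) and the next lemma, which needs no moment assumption.

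**Lemma 5.1.** *For all $n\ge1$ and $R\ge1$,*
$$\sup_{z\in\mathbb R^d}\mathbb P(\|Z_n-z\|\le R)\le CR^dn^{-d/2}.$$

*Proof.* Assume $d\ge1$. Since $\lambda(S)$ spans $V_\Gamma$, after a change of coordinates there are $\gamma_1,\dots,\gamma_d\in S$ with $\pi\lambda(\gamma_i)=e_i$, the standard basis vectors. Use the $\ell^1$ norm on $\mathbb R^d$. By (3.3) and (3.4), there is $C_2$ such that
$$\|Z(w\gamma_i^{M+1}w')-Z(w\gamma_iw')-Me_i\|\le C_2\tag{5.2}$$
for all $w,w'\in S^1$ and all integers $M\ge1$. Fix $M\ge C_2+1$.

Let $p_i$ be the uniform measure on $\{\gamma_i,\gamma_i^{M+1}\}$. Since $p$ is positive on $S$, we can write $p=(1-d\beta)p_0+\beta\sum_{i=1}^dp_i$, with $\beta>0$ small and $p_0$ a probability measure. Generate each step by first choosing its type in $\{0,\dots,d\}$ according to this mixture.

Condition on the types of the first $n$ steps and on the values of the steps of type $0$. Let $n_i$ be the number of steps of type $i$. The remaining choices are uniform on $\prod_{i=1}^d\{0,1\}^{n_i}$.

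By [BTK], the cube $\{0,1\}^m$ is partitioned into $\binom m{\lfloor m/2\rfloor}\le C2^m/\sqrt{m+1}$ chains, in each of which consecutive elements differ by changing one $0$ to a $1$. Products of such chains partition our product of cubes. Identify one product with a box in $\mathbb Z^d$, and regard $Z_n$ as a function on it. Summing (5.2) along a shortest lattice path gives
$$\|Z_n(k)-Z_n(k')\|\ge(M-C_2)\|k-k'\|\ge\|k-k'\|.$$
So at most $(2R+1)^d$ points of each box satisfy $\|Z_n-z\|\le R$. The conditional probability is thus at most $CR^d\prod_i(n_i+1)^{-1/2}$. Outside an event of exponentially small probability, every $n_i$ is at least $\beta n/2$. ∎

## 6. A gap gives an exponential moment

In §§6–7 assume that $(\Gamma,\varphi)$ has a gap. Positivity of $\varphi$ on $\mathcal L\smallsetminus\{0\}$ gives
$$|\gamma|\ge c\|\kappa(\gamma)\|-C.\tag{6.1}$$

**Proposition 6.1.** $\delta^\varphi(\mathcal A)<1$.

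*Proof.* Let $R,E$ be as in the definition of a gap. For disjoint neighbourhoods $U_a,U_b$ of $a,b$ in $\overline\Gamma$, put
$$\mathcal P=(U_a\cap\Gamma)^{-1}(U_b\cap\Gamma).$$
Let $\mathcal N$ be the set of endpoints of $R$-straight $E$-paths from $e$ such that no increment $\gamma_i^{-1}\gamma_j$, $i\le j$, lies in $\mathcal P$. Every increment of such a path again belongs to $\mathcal N$.

*Step 1: if $U_a,U_b$ are small enough, then $\mathcal A\subset\mathcal N$.*

Otherwise there are elements $s_n=f_nm_nh_n\in\mathcal A$ with
$$m_n=\alpha_n^{-1}\beta_n,\qquad \alpha_n\to a,\qquad\beta_n\to b,\qquad \Delta(f_n,m_n)\le R,\qquad\Delta(m_n,h_n)\le R.$$
Pass to a subsequence along which all sequences below converge in $\overline\Gamma$. Put $\eta_n=f_n\alpha_n^{-1}$ and $\zeta_n=\beta_nh_n$, so that $s_n=\eta_n\zeta_n$.

Since $a\ne b$, Lemma 2.1(a) gives $\lim m_n^{-1}=\lim\beta_n^{-1}\in\Lambda$. By Lemma 2.1(c), this point differs from $\lim h_n$. Hence $\zeta_n\to b$. Symmetrically, $\eta_n^{-1}\to a$.

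Lemma 2.1(a) now gives $\lim\zeta_n^{-1}=\lim s_n^{-1}$. This point is within $\varepsilon_0$ of $a$, so it is not in $B'$. Thus $\zeta_nB\subset B$ for large $n$. Symmetrically, $\eta_n^{-1}A\subset A$. It follows that $\eta_nB\supset s_nB$ meets $B$, and that $\zeta_n^{-1}A\supset s_n^{-1}A$ meets $A$.

By Lemma 3.1(ii), $\eta_n,\zeta_n\in\Sigma\cup\Sigma^{-1}$ for large $n$. Lemma 3.1(i) excludes $\Sigma^{-1}$, because $\zeta_n\to b$ and $\eta_n^{-1}\to a$. So $\eta_n,\zeta_n\in S$, contradicting $s_n\in\mathcal A$. Fix $U_a,U_b$ for which Step 1 holds.

*Step 2: $\sum_{\gamma\in\mathcal N}e^{-|\gamma|}<\infty$.*

By Lemma 3.1(i), the closure of $S^1F$ omits $a$, and the closure of $(FS^1)^{-1}$ omits $b$. So a sufficiently late term $\omega$ of the sequence in Proposition 3.2(3) satisfies
$$\omega S^1F\subset U_b,\qquad (FS^1\omega)^{-1}\subset U_a.$$
Hence $FS^1\omega^2S^1F\subset\mathcal P$. Every element of $\mathcal N$ therefore lies in $FwF$ for some $w\in S$ that does not contain $\omega^2$ as a subword.

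Let $k$ be the length of $\omega^2$ in the alphabet $\mathcal A$. By (3.5), $\nu(w\omega^2B)\ge c\,\nu(wB)$ for all $w\in S^1$. Considering successive blocks of $k$ letters, the sum of $\nu(wB)$ over the words $w\in\mathcal A^n$ avoiding $\omega^2$ is at most $(1-c)^{\lfloor n/k\rfloor}$. Summing over $n$ and using (3.5) proves Step 2.

*Step 3: $\delta^\varphi(\mathcal N)<1$.*

Put $C_3=\|\varphi\|R$. By Step 2, choose $T>0$ with
$$\sum_{\gamma\in\mathcal N,\ |\gamma|\ge T}e^{-(|\gamma|-C_3)}<1.$$
The set $\Gamma_T=\{\gamma:|\gamma|<T\}$ is finite. So $H=\{h\in\mathcal N\cap\Gamma_TE:|h|\ge T\}$ has $\delta^\varphi(H)<1$. By dominated convergence, there is $t\in(0,1)$ with
$$\vartheta:=\sum_{h\in H}e^{-t(|h|-C_3)}<1.$$

Given $\gamma\in\mathcal N$, cut its path at the first vertex $\gamma_j$ with $|\gamma_j|\ge T$, translate the remaining path to start at $e$, and repeat. This writes $\gamma=h_1\cdots h_k\eta$ with $k\geq0$, $h_i\in H$ and $\eta\in\Gamma_T$. Straightness gives $|\gamma|\ge|\eta|+\sum_i(|h_i|-C_3)$. Therefore
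$$\sum_{\gamma\in\mathcal N}e^{-t|\gamma|}\le\sum_{k\ge0}\vartheta^k\sum_{\eta\in\Gamma_T}e^{-t|\eta|}<\infty.\qquad∎$$

**Corollary 6.2.** *The series $\sum_\Gamma e^{-|\gamma|}$ diverges, and the measure $p$ of §4 satisfies $\sum_wp(w)e^{\varepsilon\|\kappa(w)\|}<\infty$ for some $\varepsilon>0$.*

*Proof.* Put $z_n(t)=\sum_{w\in\mathcal A^n}e^{-t(|w|-\|\varphi\|C_0)}$. This is submultiplicative in $n$ by (3.3). By Proposition 6.1 it is finite and continuous near $t=1$. If the Poincaré series converged, then $z_n(1)<1$ for some $n$, hence $z_n(t)<1$ for some $t<1$. This would give $\delta^\varphi(\Gamma)=\delta^\varphi(S)<1$, a contradiction.

For $w\in S^1$, the numbers $\nu(wsB)/\nu(wB)$, $s\in\mathcal A$, sum to $1$ and are at most $Ce^{-|s|}$. By induction on $n$,
$$\sum_{w\in\mathcal A^n}\nu(wB)e^{2\varepsilon\|\kappa(w)\|}\le M_\varepsilon^n,\qquad M_\varepsilon=1+C\sum_{s\in\mathcal A}e^{-|s|}\big(e^{2\varepsilon(\|\kappa(s)\|+C_0)}-1\big).$$
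Proposition 6.1 and (6.1) show that $M_\varepsilon\to1$ as $\varepsilon\to0$. Since $p(w)\le\nu(wB)$, the Cauchy–Schwarz inequality gives
$$\sum_{w\in\mathcal A^n}p(w)e^{\varepsilon\|\kappa(w)\|}\le\big((1-\tau)^{n-1}M_\varepsilon^n\big)^{1/2}.$$
This is summable in $n$ for small $\varepsilon$. ∎

## 7. Proof of Theorem B for pairs with a gap

### 7.1 Drift and analyticity

For small $z\in V^*\otimes\mathbb C$, define an operator on the Lipschitz functions on $B'$ by
$$P_zf(x)=\sum_{w\in S}p(w)e^{z(\sigma(w,x))}f(wx).$$
By (3.3) and Corollary 6.2, $z\mapsto P_z$ is holomorphic near $0$. The operator $P_0$ fixes constants, preserves $\nu$, and satisfies $\operatorname{Lip}(P_0f)\le\frac1{10}\operatorname{Lip}(f)$. So $1$ is a simple eigenvalue, and the rest of the spectrum has modulus at most $\frac1{10}$.

Perturbation theory for an isolated simple eigenvalue [Kato, Ch. VII] gives, uniformly for small $z$,
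$$\mathbb E\,e^{z(\sigma(X_n,b))}=P_z^n1(b)=h(z)e^{n\ell(z)}+O(2^{-n}).\tag{7.1}$$
Here $h$ and $\ell$ are holomorphic and real for real $z$, with $h(0)=1$ and $\ell(0)=0$.

Let $v=d\ell_0\in V$. Chernoff's bound applied to (7.1), together with (3.3) and Borel–Cantelli, gives
$$\kappa(X_n)/n\to v\quad\text{almost surely.}\tag{7.2}$$
Thus $v\in\mathcal L$, and $\varphi(v)>0$ by (4.1). Put $u_\varphi=v/\varphi(v)$.

Let $\psi\in V^*$ satisfy $\psi(v)=0$. Differentiating (7.1) twice, with Cauchy's estimate for the error term, gives
$$\mathbb E\,\psi(\sigma(X_n,b))^2=n\,d^2\ell_0(\psi,\psi)+O(1).\tag{7.3}$$
If $\psi|_{V_\Gamma}\ne0$, Lemma 5.1 with $W=\ker\psi$ shows that $|\psi(\kappa(X_n))|\ge c\sqrt n$ with probability at least $\frac12$, for large $n$. Hence
$$d^2\ell_0(\psi,\psi)>0\qquad\text{if }\psi(v)=0\text{ and }\psi|_{V_\Gamma}\ne0.\tag{7.4}$$

Now let $(t,\psi)$ be near $(1,\varphi)$. By $\Gamma=FSF$, (3.3) and (4.2), the series $\sum_\Gamma e^{-t\psi(\kappa(\gamma))}$ converges if and only if $\sum_n\mathbb E\,e^{(\varphi-t\psi)(\sigma(X_n,b))}$ does. By (7.1), this happens if and only if $\ell(\varphi-t\psi)<0$.

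The $t$-derivative of $\ell(\varphi-t\psi)$ at $(1,\varphi)$ is $-\varphi(v)<0$. So $\delta^\psi(\Gamma)$ is the solution $t$ of $\ell(\varphi-t\psi)=0$, and it is analytic by the implicit function theorem. Implicit differentiation shows that its differential at $\varphi$ is $\psi\mapsto-\psi(u_\varphi)$. On the kernel of this differential its Hessian is $d^2\ell_0/\varphi(v)$. With (7.4), this proves **part 1**.

### 7.2 Two lemmas

We keep the notation $\pi,Z,Z_n$ of §5.

**Lemma 7.1.** *Suppose that $u_\varphi\in W$ and $d\ge1$. Then $\mathbb E\|Z_n\|^2\le Cn$. Moreover, there are $R_0,n_0$ such that*
$$\mathbb P(\|Z_n\|\le R_0R)\ge cR^dn^{-d/2}\qquad(n\ge n_0,\ 1\le R\le\sqrt n).$$

*Proof.* We have $\pi v=0$, and $Y_n=\pi\sigma(X_n,b)$ differs from $Z_n$ by a bounded amount. So (7.3) gives the first claim, and it suffices to prove the second for $Y_n$. Use the Euclidean norm.

By (7.1) and (7.4), there are $t_0>0$ and a positive definite quadratic form $Q$ such that $\mathbb E\,e^{it\cdot Y_n/\sqrt n}\to e^{-Q(t)/2}$, and
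$$\big|\mathbb E\,e^{it\cdot Y_n/\sqrt n}\big|\le Ce^{-c\|t\|^2}\qquad(\|t\|\le t_0\sqrt n).$$

Choose a nonzero Schwartz function $\Psi\ge0$ whose Fourier transform is supported in $\{\|t\|\le t_0\}$. Put $\Phi(y)=(1-\|y\|^2/R_0^2)\Psi(y)$, with $R_0$ so large that $\int\Phi>0$. Then $\widehat\Phi$ is supported in the same ball, and $\Phi\le C\,\mathbf 1_{\{\|y\|\le R_0\}}$. Fourier inversion gives
$$R^{-d}n^{d/2}\,\mathbb E\,\Phi(Y_n/R)=(2\pi)^{-d}\int\widehat\Phi(Rt/\sqrt n)\;\mathbb E\,e^{it\cdot Y_n/\sqrt n}\,dt.$$

Along any sequence with $R\ge1$ and $R/\sqrt n\to0$, dominated convergence shows that the right side tends to $(2\pi)^{-d}\widehat\Phi(0)\int e^{-Q/2}>0$. This proves the bound for $1\le R\le c_0\sqrt n$, for some $c_0>0$. Monotonicity in $R$ gives the remaining range. ∎

The next lemma controls all conical sequences, including those that are not subsequences of the walk.

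**Lemma 7.2.** *Almost surely, for every conical sequence $\gamma_k\to X_\infty$ there are $n_k\to\infty$ with $\|\kappa(\gamma_k)-\kappa(X_{n_k})\|=O(\log n_k)$.*

*Proof.* We first show that if $\xi\in O_\varepsilon(\gamma)\cap O_\varepsilon(\eta)$, then
$$\|\kappa(\gamma)-\kappa(\eta)\|\le C_\varepsilon\Big(1+\big||\gamma|-|\eta|\big|\Big).\tag{7.5}$$
Put $\zeta=\gamma^{-1}\eta$. Then $\zeta^{-1}$ sends the $\varepsilon$-separated pair $(\gamma^{-1},\gamma^{-1}\xi)$ to the $\varepsilon$-separated pair $(\eta^{-1},\eta^{-1}\xi)$. By Lemma 2.2 and compactness, unless $\zeta$ lies in a finite set depending only on $\varepsilon$,
$$\operatorname{dist}(\zeta,\gamma^{-1}\xi)<\varepsilon/2\quad\text{or}\quad\operatorname{dist}(\zeta^{-1},\eta^{-1}\xi)<\varepsilon/2.$$
In every case Lemma 2.1(c) bounds $\Delta(\gamma,\zeta)$ or $\Delta(\eta,\zeta^{-1})$. So one of $\pm(\kappa(\eta)-\kappa(\gamma))$ is within bounded distance of $\kappa(\Gamma)$, and (6.1) gives (7.5).

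By Corollary 6.2 and Borel–Cantelli, almost surely $\big||X_{n+1}|-|X_n|\big|=O(\log n)$. Also $|X_n|\to\infty$ and $|\gamma_k|\to\infty$. Let $n_k$ be the last $n$ with $|X_n|\le|\gamma_k|$, and apply (7.5) to $\gamma_k$ and $X_{n_k}$. ∎

### 7.3 Proof of part 2

If $u_\varphi\notin W$, then (7.2) and Lemma 7.2 show that, almost surely, $\|\kappa(\gamma_k)-W\|\to\infty$ for every conical sequence $\gamma_k\to X_\infty$. So $\mu(\Lambda_W)=0$ by (4.3).

If $d\ge3$, Theorem A(2) applies.

If $u_\varphi\in W$ and $d\in\{1,2\}$, Lemma 7.1 with $R=1$ gives (5.1). If $d=0$, then (5.1) is trivial. In these cases Theorem A(1) gives $\mu(\Lambda_W)=1$. ∎

### 7.4 Proof of part 3

Normalize $r(1)=1$. Then $1\le r(t)\le\sqrt t$, and $r(Mt)\le\sqrt M\,r(t)$ for $M\ge1$.

**Divergent integral.** Put $J_n=\{\|Z_n\|\le R_0r(n)\}$ and $U_N=\sum_{n=n_0}^Nr(n)^{-2}\mathbf 1_{J_n}$. By Lemmas 5.1 and 7.1,
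$$\mathbb EU_N\asymp\sum_{n=n_0}^Nr(n)^{d-2}n^{-d/2}\to\infty.$$
For $m<n$, independence, (3.3) and Lemma 5.1 give
$$\mathbb P(J_m\cap J_n)\le\mathbb P(J_m)\min\{1,\,Cr(n)^d(n-m)^{-d/2}\}.$$

The pairs with $n\ge2m$ contribute at most $C(\mathbb EU_N)^2$ to $\mathbb EU_N^2$. For $m\le n<2m$ we have $r(n)\asymp r(m)$. Since $d\ge3$,
$$1+\sum_{j\ge1}\min\{1,\,Cr(m)^dj^{-d/2}\}\le Cr(m)^2,$$
so these pairs contribute at most $C\,\mathbb EU_N$.

By the Paley–Zygmund inequality, $\mathbb P(U_N\ge\frac12\mathbb EU_N)\ge c$ for all large $N$. Hence infinitely many $J_n$ occur with positive probability. By (4.1), $r(n)\le Cr(1+\|\kappa(X_n)\|)$. So $\mathbb P(X_\infty\in\Lambda_{W,r})>0$, and (4.3) gives $\mu(\Lambda_{W,r})=1$.

**Convergent integral.** Replacing $r(t)$ by $\max\{r(t),t^{1/4}\}$ preserves the hypotheses and enlarges $\Lambda_{W,r}$. So assume $r(t)\ge t^{1/4}$.

Put $r_k=r(2^k)$ and fix $R\ge1$. Let $T_k$ be the first $n\in[2^k,2^{k+1})$ with $\|Z_n\|\le Rr_k$, and put $T_k=\infty$ if there is none.

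By Lemma 7.1 and Chebyshev's inequality, $\mathbb P(\|Z_j\|\le Cr_k)\ge\frac12$ for $0\le j\le r_k^2$. Apply the strong Markov property at $T_k$, and then Lemma 5.1. For some $R'$ independent of $k$,
$$\tfrac12r_k^2\,\mathbb P(T_k<\infty)\le\sum_{n\ge2^k}\mathbb P(\|Z_n\|\le R'r_k)\le Cr_k^d\,2^{k(1-d/2)}.$$
Thus $\mathbb P(T_k<\infty)\le C(r_k2^{-k/2})^{d-2}$. This is summable in $k$, because the integral converges.

Since $R$ was arbitrary, Borel–Cantelli gives $\|Z_n\|/r(n)\to\infty$ almost surely. We have $\log n=o(r(n))$. So by Lemma 7.2 and (7.2), almost surely every conical sequence $\gamma_k\to X_\infty$ satisfies
$$\frac{\|Z(\gamma_k)\|}{r(1+\|\kappa(\gamma_k)\|)}\to\infty.$$
Hence $\mu(\Lambda_{W,r})=0$ by (4.3). ∎

## 8. Relatively Anosov groups and flows

The following proposition completes the proof of Theorem B.

**Proposition 8.1.** *If $\Gamma$ is relatively $\theta$-Anosov and $\delta^\varphi(\Gamma)=1$, then $(\Gamma,\varphi)$ has a gap.*

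*Proof.* We use two results of Canary, Zhang and Zimmer [CZZ2], applied with $\theta\cup\mathrm i\theta$. For a relatively Anosov group with $\delta^\varphi(\Gamma)<\infty$:

- $\varphi$ is positive on the limit cone minus the origin;
- $\delta^\varphi(P)<\delta^\varphi(\Gamma)$ for every peripheral subgroup $P$.

Let $X$ be the Groves–Manning cusped graph [GM]. It is obtained from a Cayley graph of $\Gamma$ by attaching a combinatorial horoball to each left coset of the finitely many peripheral subgroups. It is proper and Gromov hyperbolic, and $\partial X$ is equivariantly homeomorphic to $\Lambda$.

A sequence $\gamma_n\to\infty$ has the same limit points in $X\cup\partial X$ as in $\overline\Gamma$. Indeed, in both compactifications the limit is the attracting point of the sequence acting on $\Lambda$.

Let $E$ be the union of the finite symmetric generating set and the peripheral subgroups. Then $\delta^\varphi(E)<1$. Given $\gamma$, take a geodesic in $X$ from $e$ to $\gamma$, and list its vertices that lie in $\Gamma$ as $\gamma_0,\dots,\gamma_n$. Consecutive ones are joined by an edge or through a single horoball, so all steps lie in $E$.

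For $i\le j\le k$, the points $\gamma_j^{-1}\gamma_i$ and $\gamma_j^{-1}\gamma_k$ have Gromov product zero at $e$. Such pairs cannot accumulate on the diagonal of $\Lambda\times\Lambda$. By Lemma 2.1(c) and compactness, $\Delta(\gamma_i^{-1}\gamma_j,\gamma_j^{-1}\gamma_k)$ is bounded uniformly over all these paths. ∎

*Proof of Corollary C.* The measure $\mathsf m$ is built from $\mu$ and a $(\varphi\circ\mathrm i)$-Patterson–Sullivan measure $\mu'$ for $\mathrm i\theta$. We use the part of the subspace-flow dichotomy of [KOW] that requires no balance assumption. It states that the $W$-action is conservative and ergodic if $\max\{\mu(\Lambda_W),\mu'(\Lambda_{\mathrm iW})\}>0$, and is completely dissipative and non-ergodic otherwise.

The conical set is defined in [KOW] by recurrence, so we check that it agrees with ours. There $\xi$ is $W$-conical if, for some $x\ne\xi$, some $w_n\to\infty$ in $W\cap\mathfrak a^+$ and some $\gamma_n\in\Gamma$, the pairs $\gamma_n^{-1}(x,\xi)$ stay in a compact subset of $\Lambda^{(2)}$ and $\sigma(\gamma_n^{-1},\xi)+w_n$ is bounded. By Lemmas 2.2 and 2.1(b), one of the following then holds along a subsequence:

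- $\gamma_n\to\xi$ conically, and $\sigma(\gamma_n^{-1},\xi)=-\kappa(\gamma_n)+O(1)$;
- $\gamma_n\to x$, and $\sigma(\gamma_n^{-1},\xi)=\kappa(\gamma_n^{-1})+O(1)$.

The second is impossible, because $\kappa(\gamma_n^{-1})$ and $w_n$ both lie in $\mathfrak a^+$. So $\xi\in\Lambda_W$. Conversely, for a conical sequence in a tube, let $w_n$ be the point of $W$ nearest to $\kappa(\gamma_n)$. It lies in $\mathfrak a^+$ for large $n$, since $\alpha(\kappa(\gamma_n))\to\infty$ for $\alpha\in\theta$.

The substitution $\gamma\mapsto\gamma^{-1}$ identifies the tube series of $(\theta,\varphi,W)$ with that of $(\mathrm i\theta,\varphi\circ\mathrm i,\mathrm iW)$. The corollary now follows from Theorems A and B. ∎
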